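\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm,right=3.2cm,top=3cm,bottom=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{notation}{Notation}

\newcommand{\R}{\mathbf{R}}
\newcommand{\D}{\mathcal{D}^0}
\newcommand{\E}{\mathcal{E}}
\newcommand{\La}{\Lambda}
\newcommand{\la}{\lambda}
\newcommand{\g}{\gamma}
\newcommand{\hl}{\mathfrak{H}_\Lambda}
\newcommand{\QQ}{\mathcal{Q}_\Lambda}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ex}{\operatorname{Ex}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\wh}{\widehat}
\newcommand{\nc}[1]{\lVert #1\rVert_{\mathcal C}}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}

\title{\textbf{Ground State of an Electron in the BDF Approximation at Arbitrary Subcritical Coupling}}
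\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider one electron interacting with the Dirac sea in the Bogoliubov-Dirac-Fock (BDF) model, with exchange term and without external field. The model has a coupling constant $0<\alpha<4/\pi$ and an ultraviolet cut-off $\La>0$. A ground state was known to exist when $\alpha$, $\La^{-1}$ and $\alpha\log\La$ are all sufficiently small.

We prove that it exists for every $\alpha<4/\pi$ as soon as $\pi\La\ge\alpha(1+\alpha/2)$, in particular for every $\La\ge2/3$. We also prove that it does not exist when $\pi\La\le\alpha/(1+C_0\alpha)$, where $C_0$ is a universal constant. The transition thus takes place at $\La=\alpha/\pi+O(\alpha^2)$.

Finally we derive the Choquard-Pekar model in the limit $\La\to\infty$, uniformly for $\alpha$ bounded away from $4/\pi$ and with no condition on $\alpha\log\La$. At fixed $\alpha$ the relative binding energy is of order $(\log\La)^{-2}$, with a coefficient which does not depend on $\alpha$.
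\end{abstract}

\tableofcontents

\section{Introduction}

In units where $\hbar$, the speed of light and the bare mass equal $1$, a relativistic electron is governed by the Dirac operator $D^0=-i\boldsymbol\alpha\cdot\nabla+\beta$ on $L^2(\R^3,\mathbf C^4)$. Here $\alpha_1,\alpha_2,\alpha_3$ and $\beta=\mathrm{diag}(1,1,-1,-1)$ are the Dirac matrices. The negative spectrum of $D^0$ is thought of as filled by a sea of virtual particles. The BDF model of Chaix and Iracane \cite{CI} is the Hartree-Fock theory of the real and the virtual particles together, with photons discarded. Its mathematical foundations were laid in \cite{BBHS,HLS1,HLSo,HLS}.

The one-particle space is $\hl=\{f\in L^2(\R^3,\mathbf C^4):\operatorname{supp}\wh f\subset \overline{B(0,\La)}\}$. For $0<\alpha<4/\pi$ and $\La>0$, Hainzl, Lewin and Solovej \cite{HLSo} constructed the free vacuum as the negative spectral projector $P_-$ of a translation-invariant operator $\D$ on $\hl$ which solves
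\begin{equation}\label{scf}
\D=D^0+\frac\alpha2\,\frac{\operatorname{sgn}(\D)(x,y)}{|x-y|}.
\end{equation}
This equation had appeared earlier in \cite{LS}. Energies and charges are measured relative to $P_-$. We write $E(q)$ for the lowest energy at charge $q$, and $m=\min\sigma(|\D|)$ for the lowest energy of an electron added to the undisturbed sea.

Whether $E(1)$ is attained was asked in \cite{HLSo}. Hainzl, Lewin and S\'er\'e \cite{HLS} reduced this type of question to strict binding inequalities. Sok \cite{Sok} proved these inequalities when $\alpha$, $\La^{-1}$ and $\alpha\log\La$ lie below some non-explicit constants. In that regime he also showed that the electron is asymptotically a Choquard-Pekar polaron. His method is an expansion of the polarized vacuum around a fixed point. The later works on charge renormalization \cite{Sok2}, on two electrons \cite{Sok3} and on positronium \cite{Sok4} also assume that $\alpha$ and $\alpha\log\La$ are small. To our knowledge, the existence of a ground state has remained open outside this regime.

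In this paper we remove the three smallness assumptions from the existence theorem (Theorem \ref{exist}). What remains is an explicit lower bound on $\La$, and Theorem \ref{nonexist} shows that it is sharp to leading order as $\alpha\to0$. In Theorem \ref{limit} we remove the smallness of $\alpha$ and of $\alpha\log\La$ from the Choquard-Pekar limit.

Our proofs are variational and use no estimate from \cite{Sok}. The binding mechanism is the one identified there: an electron spread over a length $\la$ gains an energy of order $\la^{-1}$ by polarizing the sea. Lewin and Rougerie used the same mechanism to show that a polaron always binds in a mean-field crystal \cite{LR}, and they derived Pekar's functional from that model \cite{LR2}. Their model has no exchange term, the added particle is distinguishable from those of the sea, and its number is fixed. Here the Pauli principle couples the electron to the sea, and we must exclude the splitting of the charge $1$ into $M+1$ and $-M$. We also need information on $\D$ outside the perturbative regime.

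The model and the theorems are stated in Section \ref{main}. Section \ref{prelim} contains some inequalities and the construction of a test state. The theorems are proved in Section \ref{proofs}. The estimates on $\D$ are proved in Appendix \ref{app}, which does not depend on Sections \ref{prelim} and \ref{proofs}.

\section{Description of the model and main results}\label{main}

We use the unitary Fourier transform and assume $0<\alpha<4/\pi$ throughout. By \cite{HLSo} (see also \cite[Section 2.1]{HLS}), the symbol of $\D$ is $g_0(|p|)\beta+g_1(|p|)\boldsymbol\alpha\cdot\omega_p$. Here $\omega_p=p/|p|$, and $g_0,g_1$ are bounded functions with
\begin{equation}\label{gg}
r\le g_1(r)\le r\,g_0(r).
\end{equation}

\begin{notation}
We identify radial functions of $p$ with functions of $|p|$, and with the corresponding Fourier multipliers. We put
\[
\mathbf g=(g_0,g_1\omega_p)\in\R^4,\qquad e=|\mathbf g|,\qquad \mathbf h=\mathbf g/e=(h_0,h_1\omega_p),\qquad P_+=1-P_-.
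\]
Thus $|\D|=e$, $m=\inf e\ge1$ and $e(p)\ge\max(m,|p|)$. For an operator $Q$ we write $Q^{+-}=P_+QP_-$, and so on. The Hilbert-Schmidt norm is $\|\cdot\|_2$. The letters $C,c$ denote positive constants, which are universal unless we say otherwise.
\end{notation}

The set of states and the charge are
\[
\QQ=\{Q=Q^*\in\mathfrak S_2(\hl):\ -P_-\le Q\le P_+,\ Q^{++},Q^{--}\in\mathfrak S_1\},\qquad \Tr_0Q=\Tr(Q^{++}+Q^{--}).
\]
Every state satisfies $Q^2\le Q^{++}-Q^{--}$. Its density is $\rho_Q(x)=\tr_{\mathbf C^4}Q(x,x)$. We set
\[
D(f,f')=4\pi\int\frac{\overline{\wh f(k)}\,\wh{f'}(k)}{|k|^2}\,dk,\qquad \Ex(A,A')=\iint\frac{\tr A(x,y)^*A'(x,y)}{|x-y|}\,dx\,dy,
\]
together with $\nc f^2=D(f,f)$, $\Ex[A]=\Ex(A,A)$ and $W(A,A')=D(\rho_A,\rho_{A'})-\Ex(A,A')$. The BDF energy and its infima are
\[
\E(Q)=\Tr\big(e\,(Q^{++}-Q^{--})\big)+\frac\alpha2W(Q,Q),\qquad E(q)=\inf\{\E(Q):Q\in\QQ,\ \Tr_0Q=q\}.
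\]
A state $Q$ is called \emph{pure} if $P_-+Q$ is a projector. We use the following published facts.
\begin{enumerate}
\item[(F1)] If $P$ is an orthogonal projector and $Q=P-P_-\in\mathfrak S_2$, then $Q\in\QQ$, $Q^2=Q^{++}-Q^{--}$ and $\Tr_0Q=\dim\ker(Q-1)-\dim\ker(Q+1)$ \cite{ASS,HLS1}.
\item[(F2)] For fixed $\alpha,\La$ we have $\nc{\rho_Q}\le C_{\alpha,\La}(\|Q^{++}\|_{\mathfrak S_1}+\|Q^{--}\|_{\mathfrak S_1}+\|Q\|_2)$ \cite[Lemma 1]{HLS}.
\item[(F3)] (Lieb's variational principle \cite{HLS}.) For $M\in\mathbf Z$ and $0\le\theta\le1$, the number $E(M+\theta)$ is the infimum of $\E(\g+\theta\kb\phi\phi)$ over pure states $\g$ of charge $M$ and unit vectors $\phi\in\ker(P_-+\g)$. Moreover, any minimizer with integer charge is pure \cite[Proposition 1]{HLS}.
\end{enumerate}
Since $W(\kb\phi\phi,\kb\phi\phi)=0$, the energy in (F3) is affine in $\theta$. Hence $E$ is concave on each interval $[M,M+1]$, and therefore lower semicontinuous on $\R$.

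Our first result concerns the binding inequalities.

\begin{proposition}\label{HVZ}
Assume that
\begin{equation}\label{cond}
0<\alpha<\frac4\pi,\qquad \pi\La\ge\alpha\Big(1+\frac\alpha2\Big).
\end{equation}
Then $E(1)<m$, and $E(1)<E(q)+E(1-q)$ for all $q\in\R\setminus\{0,1\}$.
\end{proposition}

\begin{theorem}\label{exist}
Under \eqref{cond} the problem $E(1)$ has a minimizer. In particular it has one for all $0<\alpha<4/\pi$ and all $\La\ge2/3$.
\end{theorem}

Some condition on $\La$ is necessary.

\begin{theorem}\label{nonexist}
There is a universal constant $C_0$ such that, if $0<\alpha<4/\pi$ and
\begin{equation}\label{condno}
\pi\La\le\frac{\alpha}{1+C_0\alpha},
\end{equation}
then $E(1)=m$ and $E(1)$ has no minimizer.
\end{theorem}

We turn to large cut-offs. The Choquard-Pekar energy is
\[
E_\CP=\inf\big\{\E_\CP(\phi):=\|\nabla\phi\|^2-D(|\phi|^2,|\phi|^2)\ :\ \phi\in H^1(\R^3),\ \|\phi\|=1\big\}<0.
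\]
It has a positive radial minimizer $\phi_\CP$, which is the only minimizer up to translation and phase \cite{Lieb}. Minimizing sequences are precompact in $H^1$ up to translations \cite{Lions}. We define
\begin{equation}\label{param}
Z=1+\frac{2\alpha}{3\pi}\log\La,\qquad b=\frac{\log Z}{1+\log Z},\qquad \tau=\frac{\alpha b}{Z}.
\end{equation}

\begin{theorem}\label{limit}
Fix $\bar\alpha<4/\pi$. As $\La\to\infty$, uniformly in $0<\alpha\le\bar\alpha$,
\begin{equation}\label{asympt}
E(1)=m\Big(1+\frac{\tau^2}{2}\big(E_\CP+o(1)\big)\Big).
\end{equation}
Let $\La_j\to\infty$ and $0<\alpha_j\le\bar\alpha$, let $Q_j$ be corresponding minimizers, and put $\la_j=Z_j/(m_j\tau_j)$. Then there are points $x_j\in\R^3$ and a unit vector $\xi\in\mathbf C^2\oplus0$ such that, along a subsequence,
\[
\la_j^3\,Q_j(x_j+\la_jx,\,x_j+\la_jy)\longrightarrow\phi_\CP(x)\,\phi_\CP(y)\,\xi\xi^*\qquad\text{in }L^2(\R^3\times\R^3).
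\]
\end{theorem}

\begin{remark}
Formula \eqref{asympt} has the form of \cite[Theorem 2]{Sok}. The number $Z$ plays the role of the renormalized velocity, and $1+\log Z$ that of the dielectric constant of the sea. The limit $\alpha\to0$ with $\alpha\log\La=L$ is covered for every $L>0$. For fixed $\alpha$ we obtain
\[
\lim_{\La\to\infty}(\log\La)^2\,\frac{E(1)-m}{m}=\frac{9\pi^2}{8}E_\CP .
\]
\end{remark}

\begin{remark}
It was conjectured in \cite[Section 2.1]{HLS} that $m=g_0(0)$ for all $\alpha<4/\pi$. Lemma \ref{large} proves this for $\alpha\le\bar\alpha$ and $\La\ge\La_0(\bar\alpha)$. Lemma \ref{where} shows that it fails under \eqref{condno}. We do not decide existence in the window between \eqref{condno} and \eqref{cond}, and we do not address uniqueness.
\end{remark}

\begin{notation}\label{regime}
By \emph{the large cut-off regime} we mean $\La\to\infty$ with $0<\alpha\le\bar\alpha$. In this regime constants may depend on $\bar\alpha$, and $o(\cdot)$, $O(\cdot)$ are uniform in $\alpha$.
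\end{notation}

\begin{notation}
For $0\le r_1<\La$ and $k\ne0$ we write $p=l+k/2$, $q=l-k/2$ and
\begin{equation}\label{defB}
B_{r_1}(k)=\frac1{\pi^2|k|^2}\int_{r_1\le|p|,|q|<\La}\frac{1-\mathbf h(p)\cdot\mathbf h(q)}{e(p)+e(q)}\,dl .
\end{equation}
The numerator equals $\tr P_+(p)P_-(q)$. The function $B:=B_0$ is the polarization function $B_\La$ of \cite{Sok}.
\end{notation}

\section{Preliminary results}\label{prelim}

\subsection{Some inequalities}

Kato's inequality $|x|^{-1}\le\frac\pi2|p|$ and the Cauchy-Schwarz inequality give
\begin{gather}
\Ex[Q]\le\tfrac\pi2\Tr(|p|Q^2),\label{kato}\\
\nc{\rho_{\kb f{f'}}}^2\le\nc{\,|f||f'|\,}^2\le D(|f|^2,|f'|^2)=\Ex[\kb f{f'}]\le\tfrac\pi2\|f\|^2\langle f',|p|f'\rangle.\label{rank}
\end{gather}
Let $\|\psi\|=1$, $N=\kb\psi\psi$ and $n=|\psi|^2$. Then $|\wh n|\le(2\pi)^{-3/2}$. If the support of $\wh\psi$ has diameter at most $k_1$, then $\wh n$ is supported in $\{|k|\le k_1\}$, and
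\[
\iint \frac{n(x)n(y)}{|x-y|^{2}}\,dx\,dy=2\pi^2\int\frac{|\wh n(k)|^2}{|k|}\,dk\le\frac\pi2k_1\nc n^2 .
\]
In that case we thus have
\begin{equation}\label{band}
\nc n^2\le\tfrac2\pi k_1,\qquad|\Ex(N,\g)|\le\sqrt{\tfrac\pi2k_1}\,\nc n\,\|\g\|_2 .
\end{equation}

The usual bound $E(q)\ge(1-\pi\alpha/4)m|q|$ degenerates as $\alpha\to4/\pi$. The next lemma replaces it. The proof is a Schur test in momentum space, a standard tool for such operators (see for instance \cite{LY}).

\begin{lemma}\label{gap}
For every $m>0$ we have $\dfrac{2}{\pi|x|}\le\max(m,|p|)-\dfrac m4$ on $L^2(\R^3)$.
\end{lemma}

\begin{proof}
By scaling we take $m=1$. In momentum space the left side has kernel $\pi^{-3}|p-q|^{-2}$. Put $a=3\pi^2/32<1$, $f(p)=\min(a^{-2},|p|^{-2})$ and $F=\pi^{-3}|\cdot|^{-2}*f$. By the Schur test it suffices to prove $F/f\le\max(1,|p|)-1/4$.

The function $F$ is radial and nonincreasing, with $F(0)=8/(\pi^2a)$. Hence $F/f\le8a/\pi^2=3/4$ for $|p|\le a$.

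For $|p|\ge a$ we use $\pi^{-3}|\cdot|^{-2}*|\cdot|^{-2}=|p|^{-1}$. By subharmonicity, the average of $|p-q|^{-2}$ over a sphere $|q|=r<|p|$ is at least $|p|^{-2}$. Therefore
\[
F(p)\le\frac1{|p|}-\frac{1}{\pi^3|p|^2}\int_{|q|<a}\big(|q|^{-2}-a^{-2}\big)\,dq=\frac1{|p|}-\frac1{4|p|^2},
\]
that is, $F/f\le|p|-1/4$.
\end{proof}

Applying the lemma to $x\mapsto Q(x,y)$ gives $\frac\alpha2\Ex[Q]\le\Tr((e-\frac m4)Q^2)$. Since $Q^{++}-Q^{--}\ge Q^2$ and $e\ge m$, every $Q\in\QQ$ satisfies
\begin{equation}\label{coer}
\E(Q)\ge\frac m4\Tr(Q^{++}-Q^{--})+\frac\alpha2\nc{\rho_Q}^2 .
\end{equation}
In particular $E(q)\ge m|q|/4$.

The following inequality is used only for Theorem \ref{nonexist}. For $0\le u<1$ put
\begin{equation}\label{defw}
w(u)=\frac{1-u^2}{2u}\log\frac{1+u}{1-u},\qquad w(0)=1 .
\end{equation}
Then $w(u)\ge1-u^2$, and $w(u)$ is bounded above and below by multiples of $(1-u)\log\frac4{1-u}$.

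\begin{lemma}\label{shell}
If $\psi\in\hl$ and $\|\psi\|=1$, then $\nc{\,|\psi|^2}^2\le C\La\,\langle\psi,w(|p|/\La)\psi\rangle$.
\end{lemma}

\begin{proof}
By scaling we take $\La=1$. For $j\ge0$ let $\psi_j$ be the part of $\psi$ with momenta in $S_j=\{2^{-j-1}<1-|p|\le2^{-j}\}$, and let $a_j=\|\psi_j\|$. On $S_j$ the weight $w$ is comparable to $w_j=(j+1)2^{-j}$.

For $|p|,r\le1$, the integral of $|p-q|^{-2}$ over the sphere $|q|=r$ is at most $C\log(4/||p|-r|)$. Hence $\int_{S_j}|p-q|^{-2}dq\le Cw_j$. The Schur test then gives $\||\psi_j|^2*|\cdot|^{-1}\|_\infty\le Cw_ja_j^2$. By \eqref{rank},
\[
\nc{\,|\psi|^2}\le2\sum_{i\le j}\nc{\,|\psi_i||\psi_j|\,}\le C\sum_{i\le j}a_ia_j\sqrt{w_j}\le C\sum_{i\le j}(a_i\sqrt{w_i})\,a_j\,2^{-(j-i)/4}.
\]
By Young's inequality the last sum is at most $C(\sum w_ia_i^2)^{1/2}(\sum a_j^2)^{1/2}$.
\end{proof}

\subsection{Pure states}

Let $Q$ be a pure state of charge $1$. By (F1) there is a unit vector $\psi$ with $Q\psi=\psi$. This forces $P_-\psi=0$ and $(P_-+Q)\psi=\psi$. Thus
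\begin{equation}\label{dec}
Q=N+\g,\qquad N=\kb\psi\psi,\qquad P_+\psi=\psi,\qquad\g\psi=0,
\end{equation}
where $\g$ is pure and has charge $0$. We have $Q^2=N+\g^2$. We shall always write
\[
n=|\psi|^2,\qquad t=\langle\psi,(e-m)\psi\rangle,\qquad Y=\Tr(e\g^2)\ge m\|\g\|_2^2 .
\]
Since $W(N,N)=0$,
\begin{equation}\label{energy}
\E(Q)-m=t+Y-\frac\alpha2\Ex[\g]-\alpha\Ex(N,\g)+\frac\alpha2\nc{\rho_\g}^2+\alpha D(n,\rho_\g).
\end{equation}
Taking $\g=0$ shows that $E(1)\le m$.

\begin{lemma}\label{dens}
Let $\g$ be pure. Write $\rho_\g=\rho_{\rm d}+\rho_{\rm od}$, where $\rho_{\rm d}$ is the density of $\g^{++}+\g^{--}$. Then
\[
\nc{\rho_{\rm d}}^2\le\frac\pi2\Tr(\g^2)\Tr(|p|\g^2)\le\frac{\pi Y^2}{2m}.
\]
Moreover, if $k_0\ge0$ and $\Pi$ is the Fourier projector onto $\{|k|>k_0\}$, then
\[
\nc{\Pi\rho_{\rm od}}^2\le2Y\sup_{|k|>k_0}B(k).
\]
\end{lemma}

\begin{proof}
We have $\g^{++}\ge0\ge\g^{--}$ and $\g^{++}-\g^{--}=\g^2$, so $|\rho_{\rm d}|\le\rho_{\g^2}$. The first bound then follows from Kato's inequality.

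Let $K=\g^{+-}$, so that $\rho_{\rm od}=\rho_K+\overline{\rho_K}$. With $p,q$ as in \eqref{defB},
\begin{equation}\label{rhoK}
\wh{\rho_K}(k)=(2\pi)^{-3/2}\int\tr\wh K(p,q)\,dl .
\end{equation}
As $\wh K(p,q)=P_+(p)\wh K(p,q)P_-(q)$, we have $|\tr\wh K|^2\le|\wh K|^2\tr P_+(p)P_-(q)$. By the Cauchy-Schwarz inequality,
\[
|\wh{\rho_K}(k)|^2\le\frac{|k|^2B(k)}{8\pi}\int(e(p)+e(q))\,|\wh K(p,q)|^2\,dl .
\]
Integrating against $4\pi|k|^{-2}$, we get $\nc{\Pi\rho_K}^2\le\frac12Y_0\sup_{|k|>k_0}B$, where $Y_0=\Tr(e(KK^*+K^*K))\le Y$.
\end{proof}

\subsection{A test state}

We polarize the sea only at momenta which the electron does not occupy. The Pauli principle is then satisfied exactly.

\begin{proposition}\label{test}
Let $\psi=P_+\psi$ be a unit vector and $n=|\psi|^2$. Assume that the support of $\wh\psi$ lies in $\{|p|<r_1\}$ and has diameter at most $k_1\le m/\alpha$. Assume also that $B_{r_1}(k)\ge\underline B>0$ for $0<|k|\le k_1$, and put $\theta=\alpha\underline B/(1+\alpha\underline B)$. Then
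\[
E(1)\le\langle\psi,e\psi\rangle-\frac{\alpha\theta}2\nc n^2\Big(1-C\sqrt{\frac{\alpha k_1}{\theta m}}\Big).
\]
\end{proposition}

\begin{proof}
Put $X=\alpha\theta\nc n^2$. By \eqref{band}, $X\le\alpha k_1\le m$. Define $K=P_+KP_-$ by
\[
\wh K(p,q)=-\frac{(2\pi)^{3/2}\,\theta\,\wh n(p-q)}{2\pi^2|p-q|^2B_{r_1}(p-q)}\;\frac{P_+(p)P_-(q)}{e(p)+e(q)}
\]
for $r_1\le|p|,|q|<\La$ and $|p-q|\le k_1$, and by $\wh K=0$ otherwise. By \eqref{rhoK}, $K+K^*$ has density $-\theta n$. Moreover
\[
Y_0:=\iint(e(p)+e(q))|\wh K|^2=2\pi\theta^2\int\frac{|\wh n(k)|^2}{|k|^2B_{r_1}(k)}\,dk\le\frac{\theta^2\nc n^2}{2\underline B}=\frac{1-\theta}2X .
\]
In particular $\|K\|^2\le Y_0/(2m)\le X/(4m)\le1/4$.

On $[0,\frac14]$ let $f(s)=\frac12(1-\sqrt{1-4s})$. Then $f-f^2=s$ and $f(s)\le s(1+4s)$. Set
\[
\g=K+K^*+f(KK^*)-f(K^*K).
\]
A block multiplication, using $f(KK^*)K=Kf(K^*K)$, shows that $P_-+\g$ is a projector. The charge of $\g$ is $0$, because $KK^*$ and $K^*K$ have the same nonzero eigenvalues. We have $K\psi=K^*\psi=0$, hence $\g\psi=0$. So $Q=N+\g$ is a pure state of the form \eqref{dec}.

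We now evaluate \eqref{energy}. We have $Y\le(1+X/m)Y_0\le X$. By Lemma \ref{dens}, $\rho_\g=-\theta n+\rho_{\rm d}$ with $\nc{\rho_{\rm d}}\le CX/\sqrt m$. Therefore
\begin{align*}
Y+\frac\alpha2\nc{\rho_\g}^2+\alpha D(n,\rho_\g)&\le\frac{1-\theta}2X+\frac{X^2}{2m}+\frac\theta2X-X+\alpha\nc n\nc{\rho_{\rm d}}+\frac\alpha2\nc{\rho_{\rm d}}^2\\
&\le-\frac X2+CX\sqrt{\frac{\alpha k_1}m}.
\end{align*}
The term $-\frac\alpha2\Ex[\g]$ is nonpositive. Finally, \eqref{band} and $\|\g\|_2^2\le X/m$ give $\alpha|\Ex(N,\g)|\le CX\sqrt{\alpha k_1/(\theta m)}$.
\end{proof}

We apply this to wave packets. Let $\|\phi\|=1$ with $\wh\phi\in C_c^\infty(\R^3)$, let $|p_0|<\La$, and let $\xi$ be a unit vector in the range of $P_+(p_0)$. For large $\la$ put
\begin{equation}\label{packet}
\wh\psi(p)=\la^{3/2}\,\wh\phi(\la(p-p_0))\,\frac{P_+(p)\xi}{|P_+(p)\xi|}.
\end{equation}
Suppose that $P_+(p)-P_+(p_0)\to0$ uniformly on the support of $\wh\psi$. Then the functions $k\mapsto\wh n(k/\la)$ have a fixed compact support and converge uniformly to $\wh{|\phi|^2}$. Hence
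\begin{equation}\label{packet2}
\la\nc n^2\longrightarrow D(|\phi|^2,|\phi|^2).
\end{equation}

\section{Proofs}\label{proofs}

In Subsections \ref{s1} and \ref{s2} the parameters $\alpha,\La$ are fixed and satisfy \eqref{cond}. Constants may depend on them.

\subsection{Proof of Proposition \ref{HVZ}}\label{s1}

\noindent\textbf{1. The inequality $E(1)<m$.} By Lemmas \ref{reg} and \ref{where}(i), the function $e$ attains its minimum at some $p_0$ with $|p_0|<\La$, and it is differentiable there. For the packet \eqref{packet} this gives $\langle\psi,e\psi\rangle=m+o(\la^{-1})$ as $\la\to\infty$.

Fix $r_1\in(|p_0|,\La)$. By Lemma \ref{lemB}(ii), Proposition \ref{test} applies for large $\la$, with $k_1=O(\la^{-1})$ and with $\theta>0$ independent of $\la$. Using \eqref{packet2} we obtain
\[
E(1)\le m-\frac{\alpha\theta}{2\la}D(|\phi|^2,|\phi|^2)+o(\la^{-1})<m .
\]

\noindent\textbf{2. Charges $0<q<1$.} Here and below we use concavity as in \cite{HLS,Sok}. Take $\g$ and $\phi$ as in (F3) with $M=0$. Since $P_-\phi=-\g\phi$, we have $\langle\phi,\D\phi\rangle\ge m-C\|\g\|_2^2$. By \eqref{kato}, \eqref{rank} and \eqref{coer},
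\[
\E(\g+q\kb\phi\phi)\ge qm+\Big(\frac m4-Cq\Big)\|\g\|_2^2+\frac\alpha2\nc{\rho_\g}^2-Cq\big(\|\g\|_2+\nc{\rho_\g}\big).
\]
For small $q>0$ this yields $E(q)\ge qm-Cq^2>qE(1)$.

The function $E(q)-qE(1)$ is concave on $[0,1]$, vanishes at both ends and is positive somewhere. It is therefore positive on $(0,1)$. Adding its values at $q$ and $1-q$ gives $E(q)+E(1-q)>E(1)$.

\smallskip
\noindent\textbf{3. The other charges.} By symmetry we may assume $q>1$. The unitary matrix $J=\alpha_1\alpha_2\alpha_3\beta$ anticommutes with $\D$. So $Q\mapsto-JQJ^*$ preserves $\QQ$ and $\E$ and reverses the charge. Hence $E$ is even, and
\[
G(q):=E(q)+E(1-q)=E(q)+E(q-1).
\]
We have $G(1)=E(1)$. By \eqref{coer}, $G(2)\ge E(1)+m/2$, and $G(M)\ge5m/4>E(1)$ for all integers $M\ge3$. Since $G$ is concave between consecutive integers, $G(q)>E(1)$ for all $q>1$.\qed

\subsection{Proof of Theorem \ref{exist}}\label{s2}

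That binding inequalities imply existence is the principle of \cite{HLS}. We give a short direct proof for the translation-invariant problem. It uses finite-rank localization, as in the geometric methods of \cite{Lewin}, instead of localization in space.

Put $\|A\|_W^2=\nc{\rho_A}^2+\Ex[A]$, so that $|W(A,A')|\le\|A\|_W\|A'\|_W$. By (F3) there is a minimizing sequence of pure states $Q_j=N_j+\g_j$, which we decompose as in \eqref{dec}. By \eqref{kato}, \eqref{rank} and \eqref{coer}, the quantities $\Tr(Q_j^{++}-Q_j^{--})$, $\|Q_j\|_W$ and $\|\g_j\|_W$ are bounded.

\smallskip
\noindent\textbf{1. A nonzero weak limit.} Since $\E(\g_j)\ge0$, we have $\E(Q_j)\ge m+\alpha W(N_j,\g_j)\ge m-C\nc{n_j}$. As $E(1)<m$, it follows that $\nc{n_j}\ge c$ for large $j$. On the other hand $\nc{n_j}^2\le C\|n_j\|_\infty^{1/3}$, because $\int n_j=1$. After translations we may therefore assume $|\psi_j(0)|\ge c$.

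Along a subsequence, $\psi_j\rightharpoonup\psi$ in $\hl$ and $Q_j\rightharpoonup Q$ in $\mathfrak S_2$. By Fatou's lemma, $Q\in\QQ$. In $\hl$, weak convergence implies bounded pointwise convergence, so $\psi\ne0$. From $Q_j^{++}\ge N_j$ we get $Q^{++}\ge\kb\psi\psi$. Hence $Q\ne0$. Likewise $\rho_{Q_j}\to\rho_Q$ pointwise and boundedly, and hence weakly for $\nc\cdot$.

\smallskip
\noindent\textbf{2. Splitting the energy.} Let $q=\Tr_0Q$, and let $\Pi$ be a finite-rank orthogonal projector commuting with $P_\pm$. Set
\[
Q_j'=(1-\Pi)Q_j(1-\Pi)\in\QQ,\qquad F_j=Q_j-Q_j',
\]
and define $Q'$ and $F$ from $Q$ in the same way.

The operator $F_j-F$ is the sum of a fixed number of terms $\kb f{u_j}$ or $\kb{u_j}f$, where $f\in\hl$ is fixed and $u_j\rightharpoonup0$ in $\hl$. For such a term, $D(|f|^2,|u_j|^2)\to0$. Indeed $|f|^2*|\cdot|^{-1}$ is bounded and vanishes at infinity, while $u_j\to0$ in $L^2_{\rm loc}$. By \eqref{rank}, $\|F_j-F\|_W\to0$.

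Moreover $\Tr F_j\to\Tr F$ and $\Tr(\D F_j)\to\Tr(\D F)$. By Hardy's inequality $F(x,y)/|x-y|$ is square integrable, so $W(Q_j,F)\to W(Q,F)$. Therefore
\[
\E(Q_j)-\E(Q_j')=\Tr(\D F_j)+\alpha W(Q_j,F_j)-\frac\alpha2W(F_j,F_j)\longrightarrow\E(Q)-\E(Q'),
\]
and $\Tr_0Q_j'\to1-q+\Tr_0Q'$. Since $E$ is lower semicontinuous,
\[
E(1)\ge\E(Q)-\E(Q')+E(1-q+\Tr_0Q').
\]
Now let $\Pi$ increase to the identity. Then $Q'\to0$ in $\mathfrak S_2$, and its diagonal blocks tend to $0$ in $\mathfrak S_1$. Using (F2) we obtain
\begin{equation}\label{split}
E(1)\ge\E(Q)+E(1-q)\ge E(q)+E(1-q).
\end{equation}

\noindent\textbf{3. Conclusion.} By Proposition \ref{HVZ}, $q\in\{0,1\}$. If $q=0$, then \eqref{split} gives $\E(Q)\le0$, so $Q=0$ by \eqref{coer}. This contradicts Step 1. Hence $q=1$, and \eqref{split} shows that $Q$ is a minimizer.

The last assertion of the theorem follows from $\frac4{\pi^2}(1+\frac2\pi)<\frac23$.\qed

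\subsection{Proof of Theorem \ref{nonexist}}

In this subsection $C$ and $c$ are universal and do not depend on $C_0$. Note that \eqref{condno} implies $\La\le1/(\pi C_0)$. In view of (F3) and $E(1)\le m$, it suffices to show that $\E(Q)>m$ for every pure state $Q$ of charge $1$.

Suppose that $\E(Q)\le m$, and decompose $Q$ as in \eqref{dec}. By \eqref{coer}, $\Tr\g^2\le3$. Lemmas \ref{dens} and \ref{lemB}(i) then give $\nc{\rho_\g}^2\le C\La Y$. By \eqref{kato}, $\frac\alpha2\Ex[\g]\le\La Y\le Y/2$. We insert these bounds into \eqref{energy}, together with \eqref{band} for $k_1=2\La$:
\[
\E(Q)-m\ge t+\frac Y2-C\alpha\sqrt{\La Y}\,\nc n\ge t-C\alpha^2\La\nc n^2 .
\]
On the other hand, Lemmas \ref{where}(ii) and \ref{shell} give $t\ge c\,C_0\,\alpha\La\nc n^2$. Since $\alpha<4/\pi$ and $n\ne0$, we get $\E(Q)>m$ when $C_0$ is large enough. This is a contradiction.\qed

\subsection{Proof of Theorem \ref{limit}}

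\subsubsection{Notations}

We work in the large cut-off regime. It suffices to argue along sequences of parameters. After extracting a subsequence, one of two cases occurs:
\begin{enumerate}
\item[(I)] $\alpha\log\La\to\infty$, and then $b\to1$;
\item[(II)] $\alpha\log\La$ is bounded, and then $\alpha\to0$. In this case constants may depend on the bound.
\end{enumerate}
We use the quantities $\mu,R,v,\delta,\kappa$ of Lemma \ref{large}. They satisfy
\[
v=(1+o(1))Z,\qquad\delta=\alpha/v\to0,\qquad\kappa=m/v\le\mu,\qquad\alpha\kappa=\delta m .
\]
With $\la=Z/(m\tau)$ we have $\la^{-1}=O(\tau\kappa)=o(\kappa)$ and
\begin{equation}\label{scales}
\frac{v^2}{2m\la^2}=(1+o(1))\frac{m\tau^2}2,\qquad\frac{\alpha b}{2\la}=\frac{m\tau^2}2 .
\end{equation}

\subsubsection{Upper bound}

Take the packet \eqref{packet} with $p_0=0$ and $\xi=(1,0,0,0)$. By Lemma \ref{large}(ii),
\begin{equation}\label{upper}
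\big\|P_+(p)-\tfrac12(1+\beta)\big\|\le h_1(p)\le4|p|/\kappa ,
\end{equation}
so \eqref{packet2} holds. The same lemma and \eqref{scales} give
\[
\langle\psi,e\psi\rangle=m+\frac{m\tau^2}2\big(\|\nabla\phi\|^2+o(1)\big).
\]
By Lemma \ref{lemB}(iii), Proposition \ref{test} applies with $r_1=R$, $k_1=O(\la^{-1})$ and $\theta=(1+o(1))b$. Its error term is small, since $\alpha k_1/(\theta m)=O(\alpha^2/Z^2)=o(1)$. Hence $E(1)\le m+\frac{m\tau^2}2(\E_\CP(\phi)+o(1))$. The admissible $\phi$ are $H^1$-dense in the unit sphere of $L^2$, so
\begin{equation}\label{limsup}
\limsup\frac{2(E(1)-m)}{m\tau^2}\le E_\CP .
\end{equation}

\subsubsection{\emph{A priori} estimates}

Let $Q$ be a minimizer. It exists by Theorem \ref{exist} and is pure by (F3). We decompose it as in \eqref{dec}.

We claim that, for $|p|<\La$,
\begin{equation}\label{symb}
e-\frac{\pi\alpha}4|p|\ge(1-C\delta)m+c(e-m),\qquad\alpha|p|\le\delta m+C(e-m).
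\end{equation}
For the first inequality put $2c=1-\pi\bar\alpha/4$. By Lemma \ref{large}(ii) there is a constant $T$ such that $ce\ge m$ for $|p|\ge T\kappa$. In that region the left side is at least $2ce\ge m+ce$. For $|p|\le T\kappa$ we use $\alpha|p|\le T\delta m$. For the second inequality we use $\alpha|p|\le\delta m$ when $|p|\le\kappa$, and $|p|\le e\le C(e-m)$ when $|p|\ge\kappa$.

By \eqref{kato} and \eqref{symb},
\[
m\ge\E(Q)\ge\Tr\Big(\big(e-\tfrac{\pi\alpha}4|p|\big)(N+\g^2)\Big)\ge(1-C\delta)m+c(t+Y).
\]
Therefore
\begin{equation}\label{apriori}
t+Y\le C\delta m,\qquad\alpha\langle\psi,|p|\psi\rangle\le C\delta m .
\end{equation}

Put $\eta=\delta^{1/4}$. Let $\psi_1$ be the part of $\psi$ with momenta $|p|\le\eta\kappa$. Set $\psi_2=\psi-\psi_1$, $N_1=\kb{\psi_1}{\psi_1}$ and $n_1=|\psi_1|^2$. By Lemma \ref{large}(ii), we have $e-m=(1+o(1))v^2|p|^2/(2m)$ for $|p|\le\eta\kappa$, and $e-m\ge c\eta^2m$ otherwise. Hence
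\begin{equation}\label{psi12}
\frac{v^2}{2m}\|\nabla\psi_1\|^2\le(1+o(1))\,t,\qquad\|\psi_2\|^2\le\frac{Ct}{\eta^2m}\le C\eta^2 .
\end{equation}
We apply \eqref{rank} to the two terms of $N-N_1=\kb{\psi_2}\psi+\kb{\psi_1}{\psi_2}$, placing $|p|$ on $\psi$ or on $\psi_1$. With \eqref{apriori} this gives
\begin{equation}\label{NN1}
\alpha\Ex[N-N_1]+\alpha\nc{n-n_1}^2\le C\|\psi_2\|^2\,\alpha\langle\psi,|p|\psi\rangle\le C\eta^2t .
\end{equation}

\subsubsection{Lower bound}

\noindent\textbf{1. The exchange terms.} By Hardy's inequality and \eqref{psi12},
\[
\alpha|\Ex(N_1,\g)|\le2\alpha\|\nabla\psi_1\|\,\|\g\|_2\le C\delta\sqrt{tY}.
\]
By \eqref{NN1} and \eqref{kato}, $\alpha|\Ex(N-N_1,\g)|\le C\eta\sqrt{tY}$. So \eqref{energy} and \eqref{kato} yield
\begin{equation}\label{low1}
\E(Q)-m\ge(1-o(1))\,t+\Big(1-\frac{\pi\alpha}4-o(1)\Big)Y+\frac\alpha2\nc{\rho_\g}^2+\alpha D(n,\rho_\g).
\end{equation}

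\noindent\textbf{2. The direct terms.} We claim that
\begin{equation}\label{low2}
\E(Q)-m\ge(1-o(1))\,t-(1+o(1))\frac{\alpha b}2\nc n^2-o(m\tau^2).
\end{equation}
In case (I) we drop the nonnegative term in $Y$ from \eqref{low1} and complete the square. This suffices because $b\to1$.

In case (II) let $\Pi$ be the Fourier projector onto $\{|k|>\alpha^3\}$. Here $\alpha^{-1}\log Z\ge c\log\La$ and $\tau\ge c\alpha^2\log\La$. Completing the square, we see that the frequencies $|k|\le\alpha^3$ contribute to the last two terms of \eqref{low1} at least
\[
-\frac\alpha2\nc{(1-\Pi)n}^2\ge-C\alpha^4=-o(m\tau^2).
\]
For the other frequencies put $X=\nc{\Pi\rho_\g}$. By Lemma \ref{dens} and \eqref{apriori}, $\nc{\rho_{\rm d}}^2\le C\delta Y$. Lemmas \ref{dens} and \ref{lemB}(iv) then give
\[
X^2\le(2+o(1))\,\frac{\log Z}{\alpha}\,Y .
\]
Since $\alpha\to0$, the term in $Y$ and the contribution of these frequencies add up to at least
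\[
\frac\alpha2\Big(1+\frac{1-o(1)}{\log Z}\Big)X^2-\alpha X\nc n\ge-(1+o(1))\frac{\alpha b}2\nc n^2 .
\]
This proves \eqref{low2}.

\smallskip
\noindent\textbf{3. Scaling.} By \eqref{NN1}, $\alpha\nc n^2\le(1+\eta)\alpha\nc{n_1}^2+C\eta t$. Put $u(x)=\la^{3/2}\psi_1(\la x)$. From \eqref{low2}, \eqref{psi12} and \eqref{scales} we get
\[
0\ge\frac{2(E(1)-m)}{m\tau^2}\ge(1-o(1))\|\nabla u\|^2-(1+o(1))D(|u|^2,|u|^2)-o(1).
\]
We have $\|u\|\le1$, $\|u\|\to1$ and $D(|u|^2,|u|^2)\le\frac\pi2\|\nabla u\|$. So $u$ is bounded in $H^1$, and the right side equals $\E_\CP(u)+o(1)$. Furthermore $\E_\CP(u)\ge\E_\CP(|u|)\ge E_\CP-o(1)$. Together with \eqref{limsup} this proves \eqref{asympt}. It also proves that $\E_\CP(u)$ and $\E_\CP(|u|)$ tend to $E_\CP$.

\subsubsection{Convergence of the minimizers}

By the results of \cite{Lieb,Lions} recalled above, $|u|\to\phi_\CP$ in $H^1$ up to translations and a subsequence. Thus $u$ is tight in $L^2$ and bounded in $H^1$. A further subsequence converges in $L^2$ to $\phi_\CP\,\xi(x)$, where $|\xi(x)|=1$.

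Since $\|\nabla u\|\to\|\nabla\phi_\CP\|$, weak lower semicontinuity gives
\[
\|\nabla\phi_\CP\|^2+\int\phi_\CP^2|\nabla\xi|^2\le\|\nabla\phi_\CP\|^2 .
\]
So $\xi$ is constant. By \eqref{upper} and $P_+\psi_1=\psi_1$, the two lower components of $u$ have norm at most $4\eta$. Hence $\xi\in\mathbf C^2\oplus0$.

Finally, $\|Q-N_1\|_2\le\|\g\|_2+2\|\psi_2\|\to0$ by \eqref{apriori} and \eqref{psi12}. Translations and dilations preserve the Hilbert-Schmidt norm, so the theorem follows.\qed

\appendix

\section{The operator $\D$}\label{app}

\subsection{The functions $g_0$ and $g_1$}

In Fourier space, \eqref{scf} reads
\begin{equation}\label{gapeq}
\mathbf g(p)=(1,p)+\frac\alpha{4\pi^2}\int_{|q|<\La}\frac{\mathbf h(q)}{|p-q|^2}\,dq .
\end{equation}
For $j=0,1$ put $\Phi_j(s)=\frac12\int_{-1}^1\frac{u^j\,du}{1+s^2-2su}$. Then \eqref{gapeq} becomes
\begin{equation}\label{radial}
g_0(x)=1+\frac\alpha\pi\int_0^\La\Phi_0\Big(\frac xr\Big)h_0(r)\,dr,\qquad g_1(x)=x+\frac\alpha\pi\int_0^\La\Phi_1\Big(\frac xr\Big)h_1(r)\,dr .
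\end{equation}
We have $\Phi_0(s)=\frac1{2s}\log\big|\frac{1+s}{1-s}\big|$, $0\le\Phi_1\le\Phi_0$ and $\Phi_j(1/s)=s^2\Phi_j(s)$. Near $s=0$, $\Phi_0(s)=1+O(s^2)$ and $\Phi_1(s)=\frac23s+O(s^3)$. With $w$ as in \eqref{defw} and $w(1)=0$, direct integration gives
\begin{equation}\label{lind}
\int_0^\La\Phi_0\Big(\frac xr\Big)dr=\frac\La2\Big(1+w\Big(\frac x\La\Big)\Big)\quad(0\le x\le\La),\qquad\int_0^\infty\Big(\Phi_0\Big(\frac xr\Big)-1\Big)dr=0 .
\end{equation}
The second identity is obtained from the first by letting $\La\to\infty$. Its integral converges absolutely, with $\int_0^\infty|\Phi_0(x/r)-1|\,dr=Cx$. Moreover, for $0<a\le1$,
\begin{equation}\label{mellin}
\int_0^\infty\Phi_0\Big(\frac xr\Big)\frac{dr}{r^{1+a}}=\frac{I_a}{x^a},\qquad I_a<\infty,\qquad I_1=\frac{\pi^2}4 .
\end{equation}
Finally, by \eqref{gg}, $h_1(r)\le r$ and $h_0(r)\ge(1+r^2)^{-1/2}$.

\begin{lemma}\label{reg}
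The function $\mathbf g$ is continuous on the closed ball $\overline{B(0,\La)}$ and of class $C^1$ in the open ball. For $p\ne q$ in the closed ball,
\begin{equation}\label{loglip}
\int_{|r|<\La}\big||p-r|^{-2}-|q-r|^{-2}\big|\,dr\le C|p-q|\log\frac{4\La}{|p-q|}.
\end{equation}
\end{lemma}

\begin{proof}
The region $|r-p|\le2|p-q|$ contributes at most $C|p-q|$. Outside it the integrand is at most $C|p-q||r-p|^{-3}$. This proves \eqref{loglip}. By \eqref{gapeq}, $\mathbf g$ is H\"older continuous on the closed ball, and so is $\mathbf h$ because $e\ge1$. The convolution of $|\cdot|^{-2}$ with a bounded compactly supported function is $C^1$ on every open set where that function is H\"older continuous.
\end{proof}

\begin{lemma}\label{where}
\emph{(i)} Under \eqref{cond} we have $e(\La)>e(0)$.

\emph{(ii)} Under \eqref{condno}, with $C_0$ larger than a universal constant, we have $m=e(\La)$ and
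\[
e(x)-m\ge\tfrac18C_0\,\alpha\La^2\,w(x/\La)\qquad(0\le x\le\La).
\]
\end{lemma}

\begin{proof}
(i) Put $a=\alpha/\pi<4/\pi^2$. By \eqref{radial}, $e(0)=g_0(0)\le1+a\La$. Since $h_0\ge(1+\La^2)^{-1/2}\ge1-\La/2$, formula \eqref{lind} gives $g_0(\La)^2\ge1+a\La(1-\La/2)$. As $g_1(\La)\ge\La$,
\[
e(\La)^2-e(0)^2\ge\La\Big(\La\big(1-\tfrac a2-a^2\big)-a\Big).
\]
Condition \eqref{cond} says that $\La\ge a(1+\pi a/2)$. It remains to note that
\[
\Big(1+\frac{\pi a}2\Big)\Big(1-\frac a2-a^2\Big)=1+a\Big(\frac{\pi-1}2-\Big(1+\frac\pi4\Big)a-\frac\pi2a^2\Big)>1\qquad\text{for }0<a\le\frac4{\pi^2}.
\]

(ii) Here $\La\le1/(\pi C_0)$ is small, $h_1\le\La$, $1-h_0\le\La^2$ and $e\le2$. Write $w=w(x/\La)$. For $|p|=x$ and $q=\La\omega_p$, the right side of \eqref{loglip} is at most $C\La w$. Hence, by \eqref{gapeq} and \eqref{lind},
\[
g_0(x)-g_0(\La)=\frac{\alpha\La}{2\pi}w\,\big(1+O(\La^2)\big),\qquad g_1(\La)-g_1(x)=\La-x+O(\alpha\La^2w).
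\]
We also have $g_0\ge1$, $g_1(x)=x+O(\alpha\La^2)$ and $\La^2-x^2\le\La^2w$. It follows that
\[
e(x)^2-e(\La)^2\ge\frac{\La w}\pi\big(\alpha-\pi\La-C\alpha\La^2\big).
\]
Condition \eqref{condno} says that $\alpha-\pi\La\ge\pi C_0\alpha\La$. So for large $C_0$ the right side is at least $\frac12C_0\alpha\La^2w$. Dividing by $e(x)+e(\La)\le4$ gives the claim.
\end{proof}

For the large cut-off regime we introduce
\[
z(r)=\frac{g_1(r)}r,\qquad Z(r)=1+\frac{2\alpha}{3\pi}\log\frac\La r,\qquad v=1+\frac{2\alpha}{3\pi}\int_0^\La h_1(r)\frac{dr}r ,
\]
and
\[
\mu=\|g_0\|_\infty,\qquad R=\mu\log\La,\qquad\delta=\frac\alpha v,\qquad\kappa=\frac{g_0(0)}v\le\mu .
\]
Note that $Z(1)=Z$.

\begin{lemma}\label{large}
The following holds in the large cut-off regime.

\emph{(i)} We have $\log R=o(\log\La)$, $v=(1+o(1))Z$ and $\delta=O(1/\log\La)$. Uniformly for $R\le r\le\La$,
\[
h_1(r)=1-o(1),\qquad e(r)=(1+o(1))\,r\,\big(Z(r)+O(\alpha)\big).
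\]

\emph{(ii)} For $\La$ large enough, $m=g_0(0)$ and $h_1(r)\le4r/\kappa$ for all $r$. For each fixed $T$,
\[
e(r)^2=m^2+(1+O_T(\delta))\,v^2r^2\quad(r\le T\kappa),\qquad e(r)\ge c\,m\sqrt{r/\kappa}\quad(r\ge\kappa).
\]
\end{lemma}

\begin{proof}
The function $\Phi_1(s)/s-\frac23\mathbf 1_{s<1}$ is integrable with respect to $ds/s$. Hence \eqref{radial} gives, uniformly in $x$,
\begin{equation}\label{zz}
z(x)=1+\frac{2\alpha}{3\pi}\int_x^\La h_1(r)\frac{dr}r+O(\alpha),\qquad|g_0(x)-g_0(0)|\le C\alpha x .
\end{equation}

(i) For $0<a\le1$ let $S_a=\sup_x(x/\La)^ag_0(x)$, which is finite. We have $h_0(r)\le g_0(r)/(rz(r))$ and $z\ge1$. So \eqref{radial} and \eqref{mellin} give $S_1\le1+\frac{\pi\alpha}4S_1$, that is, $g_0(r)\le C\La/r$. Consequently $1-h_1(r)\le h_0(r)\le C\La/r^2$, and \eqref{zz} yields
\[
\frac{z(r)}\alpha\ge\frac2{3\pi}\log\frac\La{\max(r,\sqrt\La)}-C .
\]

Fix $a<1$. By the last inequality there is $T_a\ge1$ such that $\alpha/(\pi z(r))\le1/(2I_a)$ whenever $\La\ge T_a^2$ and $r\le\La/T_a$. For $r\ge\La/T_a$ we have $g_0(r)\le CT_a$. Thus, for all $r\le\La$,
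\[
\frac\alpha\pi h_0(r)\le\Big(\frac{S_a}{2I_a}+CT_a\Big)\frac{\La^a}{r^{1+a}} .
\]
Inserting this into \eqref{radial} gives $S_a\le1+S_a/2+CT_aI_a$. So $g_0\le C_a\La^a$ on $[1,\La]$. By \eqref{zz} the same bound holds on $[0,1]$. As $a$ is arbitrary, $\log\mu=o(\log\La)$, and so $\log R=o(\log\La)$.

Next, $1-h_1(r)\le\mu/r$. Hence $h_1=1-o(1)$ on $[R,\La]$ and $\int_R^\La(1-h_1)\,dr/r\le1$. By \eqref{zz}, $z(r)=Z(r)+O(\alpha)$ on $[R,\La]$. This gives the formula for $e=rz/h_1$. Using also $h_1(r)\le r$, we get $v=Z+O(\alpha\log R)=(1+o(1))Z$. The bound on $\delta$ follows.

(ii) Write $m_0=g_0(0)$, so that $\alpha\kappa=\delta m_0$. By (i), $\kappa=o(\La)$. By \eqref{zz}, for large $\La$ we have $g_0\ge m_0/2$ on $[0,\kappa]$ and $z\le v+C\alpha\le2v$ everywhere. Hence $h_1(r)\le g_1(r)/g_0(r)\le4r/\kappa$ for $r\le\kappa$. For $r>\kappa$ this bound is trivial. Returning to \eqref{zz}, we find
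\begin{equation}\label{zv}
|z(x)-v|\le C\alpha\big(1+\log_+(x/\kappa)\big).
\end{equation}

Extend $h_0$ by $0$ for $r>\La$. Then $0\le1-h_0(r)\le\min(1,16r^2/\kappa^2)$ for all $r>0$. By the second identity in \eqref{lind},
\[
g_0(x)-m_0=\frac\alpha\pi\int_0^\infty\Big(\Phi_0\Big(\frac xr\Big)-1\Big)\big(h_0(r)-1\big)\,dr .
\]
Let $x\le\kappa$. The region $r\le2x$ contributes $O(\alpha x^3/\kappa^2)$. In the region $r\ge2x$ we have $|\Phi_0-1|\le Cx^2/r^2$, so it contributes $O(\alpha x^2/\kappa)$. For $x\ge\kappa$ we use \eqref{zz}. In all cases
\[
|g_0(x)-m_0|\le C\alpha x^2/\kappa=C\delta\,m_0\,(x/\kappa)^2 .
\]
Together with \eqref{zv} this gives $e(x)^2=m_0^2+(1+O_T(\delta))v^2x^2$ for $x\le T\kappa$.

For $x\ge\kappa$, \eqref{zv} and $z\ge1$ give $v\le Cz(x)(1+\log(x/\kappa))\le Cz(x)\sqrt{x/\kappa}$. Hence $e(x)\ge xz(x)\ge c\,m_0\sqrt{x/\kappa}$. Choosing $T$ with $c\sqrt T\ge1$, we conclude that $m=m_0$.
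\end{proof}

\subsection{The function $B$}

\begin{lemma}\label{lemB}
\emph{(i)} For all $\alpha$, $\La$ and $k$ we have $B(k)\le C\La^3$.

\emph{(ii)} For fixed $\alpha$, $\La$ and $0<r_1<\La$ we have $\liminf_{k\to0}B_{r_1}(k)>0$.

\emph{(iii)} In the large cut-off regime, $\alpha B_R(k)\ge(1-o(1))\log Z$ uniformly for $0<|k|\le\mu$.

\emph{(iv)} If in addition $\alpha\log\La$ stays bounded, then $\alpha B(k)\le(1+o(1))\log Z$ uniformly for $|k|\ge\alpha^3$.
\end{lemma}

\begin{proof}
Write $(h_0,h_1)=(\cos\vartheta,\sin\vartheta)$ with $0\le\vartheta\le\pi/2$. We use the two expressions
\begin{align}
1-\mathbf h(p)\cdot\mathbf h(q)&=\tfrac12|\mathbf h(p)-\mathbf h(q)|^2\le\frac{2\,|\mathbf g(p)-\mathbf g(q)|^2}{\max(e(p),e(q))^2},\label{num1}\\
1-\mathbf h(p)\cdot\mathbf h(q)&=\big(1-\cos(\vartheta(p)-\vartheta(q))\big)+h_1(p)h_1(q)(1-\omega_p\cdot\omega_q).\label{num2}
\end{align}
Since $|p\wedge q|=|k\wedge l|$, we have
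\begin{equation}\label{angle}
1-\omega_p\cdot\omega_q\ge\frac{|k\wedge l|^2}{2|p|^2|q|^2},
\end{equation}
and the ratio of the two sides tends to $1$ uniformly as $|k|/|l|\to0$.

(i) Convolution with $|\cdot|^{-2}$ is the multiplier $C|x|^{-1}$, and $|\exp(ik\cdot x)-1|\le|k||x|$. So \eqref{gapeq} and Plancherel's theorem give
\[
\int_{|p|,|q|<\La}|\mathbf g(p)-\mathbf g(q)|^2\,dl\le C|k|^2\La^3 .
\]
We conclude by \eqref{num1} and $e\ge1$.

(ii) On $[r_1,\La]$ the function $h_1$ is bounded below and $e$ is bounded above. The claim follows from \eqref{num2} and \eqref{angle}.

(iii) Keep only the region $2R\le|l|\le\La/2$, in which $|k|/|l|\le1/\log\La$, and only the last term of \eqref{num2}. The integral of $|k\wedge\omega|^2$ over the unit sphere is $\frac{8\pi}3|k|^2$. By Lemma \ref{large}(i),
\[
\alpha B_R(k)\ge(1-o(1))\frac{2\alpha}{3\pi}\int_{2R}^{\La/2}\frac{dr}{r(Z(r)+C\alpha)}=(1-o(1))\log\Big(1+\frac{(1-o(1))(Z-1)}{1+C'\alpha}\Big).
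\]
If $\alpha\to0$, the right side is at least $(1-o(1))\log Z$, because $\log(1+sx)\ge s\log(1+x)$ for $0\le s\le1$ and $x\ge0$. If $Z\to\infty$, the same bound holds because the last logarithm equals $\log Z+O(1)$. Every sequence in the regime has a subsequence of one of these two kinds.

(iv) Now $\alpha\to0$ and $\alpha^{-1}\log Z\ge c\log\La$. So any contribution to $B(k)$ which is $o(\log\La)$ is negligible. For $|k|\ge\alpha^3$ we have $\alpha\log(4\La/|k|)\le C$. Hence \eqref{gapeq} and \eqref{loglip} give $|\mathbf g(p)-\mathbf g(q)|\le C|k|$.

Put $R_k=2R+|k|\log\La$. We have $\max(e(p),e(q))\ge c(1+|k|+|l|)$. By \eqref{num1}, the region $|l|\le R_k$ contributes to $B(k)$ at most
\[
C\int_{|l|\le R_k}\frac{dl}{(1+|k|+|l|)^3}\le C\log R=o(\log\La).
\]

Let now $|l|\ge R_k$. Then $|p|,|q|\ge R$ and $|k|/|l|\le1/\log\La$. In the first component of \eqref{gapeq} we use $h_0(r)\le\mu/|r|$, and we split the integral at $|r|=|l|/2$. On the outer part we apply \eqref{loglip}. On the inner part the two kernels differ by at most $C|k||l|^{-3}$. This gives
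\[
|g_0(p)-g_0(q)|\le C\mu|k|/|l| .
\]
Since $\vartheta=\operatorname{arccot}(g_0/g_1)$ and $g_1(p)\ge|p|$, it follows that $|\vartheta(p)-\vartheta(q)|\le C\mu|k|/|l|^2$. So the first term of \eqref{num2} contributes at most $C\mu^2\int_{|l|\ge R}|l|^{-5}dl\le C$.

For the second term of \eqref{num2}, Lemma \ref{large}(i) and $\alpha\to0$ give $e(p)+e(q)=(2+o(1))|l|\,Z(|l|)$. By the asymptotic equality in \eqref{angle}, this term contributes at most
\[
(1+o(1))\frac2{3\pi}\int_1^\La\frac{dr}{rZ(r)}=(1+o(1))\frac{\log Z}\alpha .\qedhere
\]
\end{proof}

\end{document}
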